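\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\bMot}{\overline{\mathrm{Mot}}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Gr}{Gr}

\title{Motivic Donaldson--Thomas invariants of points on all Calabi--Yau 3-folds}
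\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The motivic Donaldson--Thomas invariant of Bussi, Joyce and Meinhardt is attached to an oriented d-critical locus. We compute it for the Hilbert and Quot schemes of points on an arbitrary quasi-projective Calabi--Yau 3-fold, with the d-critical structure coming from derived geometry. For Hilbert schemes the answer is the series of Behrend, Bryan and Szendr\H{o}i. The proof shows that the d-critical structure, a natural orientation and the motive are determined by the formal neighbourhood of the support, over every extension field. We also show that the Calabi--Yau hypothesis cannot simply be dropped at the level of sheaves: for $n\geq 4$, the local vanishing cycle sheaves on the Hilbert scheme of $n$ points of a smooth 3-fold glue only if its first Chern class is torsion.
\end{abstract}

\maketitle

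\section{Introduction}

There are two constructions of a motivic Donaldson--Thomas (DT) invariant for the Hilbert scheme of points on a Calabi--Yau 3-fold $X$. Behrend, Bryan and Szendr\H{o}i \cite{BBS13} compute the motivic vanishing cycle of $\operatorname{tr}(A[B,C])$, whose critical locus is $\Hilb^n(\CC^3)$. They then \emph{define} a class for every smooth 3-fold by assigning the punctual contributions of $\CC^3$ to its points. The generating series $Z_X$ of these classes is given by
\begin{equation}\label{eq:BBS}
Z_X(-t)=\Exp\left(\frac{-t\,\LL^{-3/2}[X]}{(1+\LL^{1/2}t)(1+\LL^{-1/2}t)}\right).
\end{equation}
The second construction is intrinsic. A $-1$-shifted symplectic form truncates to a d-critical structure \cite{BBBBJ15}, and after an orientation is chosen, \cite{BJM19} produces a motive.

Katz and Shi \cite{KS} show that on a local toric surface the intrinsic d-critical structure is covered by Zariski charts isomorphic to the one for $\CC^3$. Their argument uses open subsets of $X$ isomorphic to $\CC^3$, which a projective Calabi--Yau 3-fold never has. Ricolfi and Savvas \cite{RS} also treat $\CC^3$, and describe the structure on a projective Calabi--Yau 3-fold in the analytic topology. An analytic description does not by itself determine a class in a Grothendieck ring of varieties.

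We prove that the two constructions agree for every $X$, and we treat all ranks.

\begin{thm}\label{thm:main}
Let $X$ be a smooth quasi-projective 3-fold with a nowhere vanishing algebraic $3$-form, and let $F$ be a vector bundle of rank $r$ on $X$. The canonical d-critical structure on $\Quot_X(F,n)$ has a natural orientation, and the resulting motives satisfy
\[
\sum_{n\geq0}[\Quot_X(F,n)]_{\vir}\,t^n=\prod_{i=1}^r Z_X\big(\LL^{i-(r+1)/2}\,t\big).
\]
In particular, $\sum_n[\Hilb^n(X)]_{\vir}\,t^n=Z_X(t)$.
\end{thm}

The identity holds relative to the symmetric products of $X$ (Theorem \ref{thm:relative}). When $X$ is projective with $H^1(O_X)=0$, it also computes the motive of $\Hilb^n(X)$ viewed as a moduli space of ideal sheaves (Corollary \ref{cor:ideal}).

We do not construct Zariski charts. A relative motive is determined by its fibres at all scheme-theoretic points, so it suffices to compare formal germs, provided that we work over arbitrary residue fields. We make this comparison by computing the shifted symplectic form in the cyclic homology of a fat point.

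The series \eqref{eq:BBS} makes sense for any smooth 3-fold, and $\Hilb^n(X)$ is always analytically locally isomorphic to $\Hilb^n(\CC^3)$. One might therefore expect the vanishing cycle sheaves to glue for every $X$. They do not.

\begin{thm}\label{thm:converse}
Let $X$ be any smooth quasi-projective 3-fold and let $n\geq4$. Suppose that $\Hilb^n(X)$ carries a perverse sheaf which, in local holomorphic coordinates on $X$, is locally isomorphic to the vanishing cycle sheaf of $\Hilb^n(\CC^3)$. Then $c_1(X)=0$ in $H^2(X,\QQ)$.
\end{thm}

The formula in Theorem \ref{thm:main} is the expected one. For $\CC^3$ it is due to \cite{BBS13} in rank one and appears in \cite{CRR23} in higher rank. We use the relative rank one version of Davison and Ricolfi \cite{DR21}. What is proved here is that the intrinsic invariant of a general $X$ is given by this formula. Theorem \ref{thm:converse} rests on the descriptions of $\Hilb^4$ by Katz \cite{Kat94} and by Dimca and Szendr\H{o}i \cite{DS09}. Our results concern zero dimensional sheaves only. We do not compute motivic invariants in nonzero curve classes.

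\subsection{Outline of the paper}
Section \ref{sec:background} collects the results that we quote. Section \ref{sec:local} shows that the d-critical structure and the orientation are formally local on $X$. Theorem \ref{thm:main} is proved in Section \ref{sec:motive}, and Theorem \ref{thm:converse} in Section \ref{sec:converse}.

\subsection{Notation}
Varieties are defined over $\CC$, and $L$ denotes a field containing $\CC$. Except in Section \ref{sec:converse}, $X$ and $F$ are as in Theorem \ref{thm:main} and $\Omega$ is the given $3$-form. We write $\mathcal M^n_X$ for the derived stack of length $n$ sheaves, $M^n_X$ for its truncation, and
\[
\pi:\Quot_X(F,n)\to\Sym^n(X)
\]
for the support map. Differential forms and cyclic homology of $L$-algebras are taken relative to $L$. Perverse sheaves have rational coefficients.

\section{Background}\label{sec:background}

\subsection{Background on d-critical structures}
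If $Y$ is embedded in a smooth scheme $U$ with ideal $I$, Joyce's sheaf \cite{Joy15} is
\[
\mathcal S_Y=\ker\big(d:O_U/I^2\to\Omega^1_U/I\Omega^1_U\big)=\CC_Y\oplus\mathcal S^0_Y.
\]
It is independent of the embedding and functorial in $Y$. A \emph{d-critical structure} is a section $s$ of $\mathcal S_Y^0$ which is locally of the form $f+I^2$ with $Y=\operatorname{Crit}(f)$. Such a pair $(U,f)$ is a \emph{chart}. These notions extend to stacks, and d-critical structures pull back along smooth morphisms.

There is a line bundle $K_{Y,s}$ on $Y^{\mathrm{red}}$, which each chart identifies with $K_U^{\otimes2}$. At a point $p$, the Hessian sequence
\[
0\to T_pY\to T_pU\to T_p^*U\to T_p^*Y\to0
\]
gives an isomorphism
\begin{equation}\label{eq:kappa}
K_{Y,s}|_p\simeq(\det T_p^*Y)^{\otimes2}
\end{equation}
which is independent of the chart \cite[Theorem 2.28]{Joy15}. Independence at closed points implies independence at all field-valued points, by restricting to the reduced strata on which $\dim T_pY$ is constant.

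An \emph{orientation} is a square root of $K_{Y,s}$. Given one, both sides of \eqref{eq:kappa} are tensor squares. So for $p\in Y(L)$ the isomorphism \eqref{eq:kappa} determines a class
\[
o_p\in L^*/(L^*)^2 .
\]
Nonzero complex constants are squares, so sign conventions do not affect $o_p$.

\subsection{Background on derived geometry}
The form $\Omega$ defines a class $\theta\in HC^-_3(X)=HH_3(X)=H^0(X,K_X)$.

\begin{thm}[{\cite[Section 5]{BD21}}]\label{thm:BD}
The derived stack of compactly supported perfect complexes on $X$ has a $-1$-shifted symplectic form $\omega$, whose underlying $2$-form is the Serre pairing. Its pullback along a family $\cE$ over $\Spec B$ is the closed $2$-form component of the image of $\theta$ under the map $HC_3^-(X)\to HC_3^-(B)$ induced by
\[
\Perf(X)\to\Perf(B),\qquad P\mapsto R\Gamma(P\otimes\cE).
\]
\end{thm}

This construction commutes with extension of the ground field.

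\begin{thm}[{\cite[Theorems 2.10 and 3.18]{BBBBJ15}}]\label{thm:darboux}
A $-1$-shifted symplectic stack $(\mathcal M,\omega)$ is covered by smooth morphisms $\Spec A\to\mathcal M$ of the following form. The algebra $A^0$ is smooth, with \'etale coordinates $x_i$ and a function $f$. The generators $y_i$ of $A$ in degree $-1$ satisfy $dy_i=\partial f/\partial x_i$. The pullback of $\omega$ is $(d_{dR}\phi,0,\dots)$, where $\phi=\sum y_i\,d_{dR}x_i$.

The functions $f$, normalized to vanish on the reduced critical loci, define a d-critical structure $s$ on the truncation $M$. Moreover $K_{M,s}\simeq\det\mathbb L_{\mathcal M}|_{M^{\mathrm{red}}}$, compatibly with the self-duality of the cotangent complex.
\end{thm}

Let $\cE$ be the universal sheaf on $M^n_X$. The scheme $Q=\Quot_X(F,n)$ is open in the total space of the vector bundle $V=\Hom(F,\cE)$ over $M^n_X$. The \emph{canonical d-critical structure} $s$ on $Q$ is the pullback of the one on $M^n_X$, as in \cite{KS}. We have
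\begin{equation}\label{eq:K}
K_{Q,s}\simeq\det R\Hom(\cE,\cE)\otimes(\det V)^{-2}.
\end{equation}
At a quotient $p=[F\to E]$, the isomorphism \eqref{eq:kappa} is induced by Serre duality and by the exact sequence
\begin{equation}\label{eq:tangent}
0\to\Hom(E,E)\to\Hom(F,E)\to T_pQ\to\Ext^1(E,E)\to0.
\end{equation}

\begin{eg}\label{eg:C3}
Let $N_r^n$ be the smooth variety of triples $(A,B,C)$ of $n\times n$ matrices with $r$ vectors generating $\CC^n$, modulo $GL_n$. The critical locus of $W=\operatorname{tr}(A[B,C])$ on $N^n_r$ is $\Quot_{\CC^3}(O^r,n)$. By \cite{KS,RS}, the canonical d-critical structure on $M^n_{\CC^3}$, for the standard volume form, is the one defined by $W$. Hence $(N_r^n,W)$ is a chart for the canonical structure on the Quot scheme.
\end{eg}

\subsection{Background on motivic vanishing cycles}
We follow \cite{BJM19}. Let $\Mot_S$ be the Grothendieck ring of $S$-varieties with good $\hat\mu$-action, localized at $\LL$, with the convolution product. It contains $\LL^{1/2}=1-[\mu_2]$. For a principal $\mu_2$-bundle $P$ on $S$, put $\Upsilon(P)=\LL^{-1/2}([S]-[P])$. The ring $\bMot_S$ is obtained by imposing
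\[
\Upsilon(P\otimes P')=\Upsilon(P)\Upsilon(P')
\]
for all such bundles on all $S$-varieties. Over $S=\Spec L$ we identify principal $\mu_2$-bundles with elements of $L^*/(L^*)^2$.

A function $f$ on a smooth variety $U$ has a motivic nearby cycle $\psi_f$, and we put
\[
\varphi_f=\LL^{-\dim U/2}(1-\psi_f)\in\Mot_{f^{-1}(0)}.
\]
Here $\psi_0=0$. The class $\varphi_f$ is supported on the critical locus. It is defined through jets, so its fibre $\varphi_{f,p}$ at an $L$-point depends only on the formal germ of $f$ at $p$ over $L$. The Thom--Sebastiani theorem \cite{DL99,Loo02} says that $\varphi_{f\boxplus g}=\varphi_f\boxtimes\varphi_g$.

\begin{thm}[{\cite[Theorem 5.10]{BJM19}}]\label{thm:BJM}
An oriented d-critical locus $(Y,s)$ of finite type has a unique class $MF_Y\in\bMot_Y$ which equals $\varphi_f\,\Upsilon(P_{U,f})$ on each chart. Here $P_{U,f}$ is the bundle of isomorphisms $K_{Y,s}^{1/2}\to K_U$ whose square is the identification given by the chart.
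\end{thm}

We write $[Y]_{\vir}\in\bMot_\CC$ for the pushforward of $MF_Y$ to a point.

Addition of cycles gives a product $\cup$ and a plethystic exponential $\Exp_\cup$ on motives over $\Sym(X)=\coprod_n\Sym^n(X)$. As in \eqref{eq:BBS}, the $k$-th symmetric power of $-\LL^{1/2}$ is $(-\LL^{1/2})^k$, and exponentials are expanded before passing to $\bMot$. Let $\Delta_m:X\to\Sym^m(X)$ be the small diagonal, and define $\mathcal Z_X$ by
\[
\mathcal Z_X(-t)=\Exp_\cup\left(\sum_{m\geq1}(-t)^m\,\LL^{-3/2}\,\frac{\LL^{m/2}-\LL^{-m/2}}{\LL^{1/2}-\LL^{-1/2}}\,[\Delta_m]\right).
\]
The pushforward of $\mathcal Z_X$ to a point is $Z_X$.

\begin{thm}[{\cite{BBS13}, \cite[Section 3]{DR21}}]\label{thm:DR}
For the charts $(N_1^n,W)$ of $\Hilb^n(\CC^3)$, we have $\sum_n\pi_!(\varphi_W)\,t^n=\mathcal Z_{\CC^3}(t)$.
\end{thm}

\section{A local description of the canonical d-critical structure}\label{sec:local}

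Let $D\subset X_L$ be a finite reduced subscheme, and let $\widehat X_D$ be the completion of $X_L$ along $D$. In this section we show that near a quotient supported on $D$, the d-critical structure and the orientation depend only on $(\widehat X_D,\Omega,F)$.

\subsection{Families over Artinian rings}
Let $B$ be an Artinian local $L$-algebra with residue field $L$. A flat family $\cE$ of compactly supported sheaves on $X_L$ over $B$ gives, by pullback, a closed form $\omega_\cE$ on $\Spec B$ and a section $s_\cE$ of $\mathcal S^0_B$.

\begin{lem}\label{lem:boundary}
There is a natural injective linear map from $\mathcal S^0_B$ to the group of classes of closed $2$-forms of degree $-1$ on $\Spec B$ which takes $s_\cE$ to $\omega_\cE$ for every $\cE$.
\end{lem}

\begin{proof}
Let $\DR(B)$ be the Hodge completed derived de Rham complex, with Hodge filtration $\mathsf F$. The group of closed forms in question is $H^1(\mathsf F^2\DR(B))$.

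Write $B=P/I$ with $P$ smooth. Truncating the cotangent complex to $I/I^2\to\Omega^1_P\otimes B$ gives
\[
H^0(\DR(B)/\mathsf F^2)=\ker(P/I^2\to\Omega_P^1\otimes B)=L\oplus\mathcal S_B^0.
\]
The complex $\DR(B)$ computes the algebraic de Rham cohomology of $\Spec B$ \cite{Bha12}, which is $L$. Therefore the boundary map
\[
\partial:\mathcal S^0_B\to H^1(\mathsf F^2\DR(B))
\]
is injective.

To evaluate it on $s_\cE$ we may enlarge $L$, and then lift $\cE$ to a chart $\Spec A$ as in Theorem \ref{thm:darboux}. The pair $(-f,\phi)$ is a degree zero cocycle in $\DR(A)/\mathsf F^2$, and its boundary is the pullback of $\omega$. The form $\phi$ involves no de Rham differentials of generators of negative degree. So the image of this cocycle in $\mathcal S_B$ is the pullback of $-f$ modulo $I^2$, which is $-s_\cE$. The required map is $-\partial$.
\end{proof}

\begin{prop}\label{prop:s}
If $\cE$ is supported on $D$, then $s_\cE$ depends only on $(\widehat X_D,\Omega)$ and on $\cE$ as a family of modules over $\widehat X_D$.
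\end{prop}

\begin{proof}
Write $D=\coprod\Spec L_i$. For large $N$, the family $\cE$ is a family of modules over the $N$-th infinitesimal neighbourhood $\Spec C$ of $D$, where
\[
C\simeq\prod_i L_i[x,y,z]/(x,y,z)^N.
\]
The functor in Theorem \ref{thm:BD} factors as $\Perf(X_L)\to\Perf(C)\to\Perf(B)$, and the second functor depends only on the $C\otimes_LB$-module $\cE$. By Lemma \ref{lem:boundary}, it is enough to show that the image of $\theta$ in $HC_3^-(C)$ depends only on $\Omega|_C\in\Omega^3_{C/L}$.

Its further image in $HH_3(C)$ is the antisymmetrization of $\Omega|_C$. So we need only check that
\[
HC_3^-(C)\to HH_3(C)
\]
is injective. The algebra $C$ is graded. Its degree zero part is \'etale over $L$ and contributes nothing in homological degree $3$. The ideal $C_+$ is nilpotent, so relative periodic cyclic homology vanishes and $HC_3^-(C,C_+)\simeq HC_2(C,C_+)$. Under this isomorphism our map is the Connes map $HC_2(C,C_+)\to HH_3(C,C_+)$. Its kernel is the image of the periodicity operator, which is zero in positive weights for a graded algebra in characteristic zero. For these two results of Goodwillie, see \cite[Section 4.1]{Lod98}.
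\end{proof}

The same description compares $s$ with the structure used in the DT theory of projective 3-folds. Compare the analytic treatment in \cite{RS}.

\begin{cor}\label{cor:ideal}
Let $X$ be projective with $H^1(O_X)=0$. The d-critical structure which Theorems \ref{thm:BD} and \ref{thm:darboux} give on $\Hilb^n(X)$, viewed as a moduli space of ideal sheaves, is $-s$. It is therefore the canonical structure for the form $-\Omega$.
\end{cor}

\begin{proof}
Let $Z$ be a family of subschemes over $B$. Negative cyclic homology is additive on exact triangles of functors, so $\omega_{I_Z}+\omega_{O_Z}=\omega_{O_X\otimes B}$. The last family is pulled back from $\Spec L$, so its form is zero. Lemma \ref{lem:boundary} gives $s_{I_Z}=-s_{O_Z}$. By Krull's intersection theorem, a section of $\mathcal S^0$ is determined by its restrictions to Artinian subschemes.
\end{proof}

\subsection{The natural orientation}

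\begin{prop}\label{prop:orientation}
The line bundle $\det R\Hom(\cE,\cE)$ on $M^n_X$ has a canonical trivialization. By \eqref{eq:K}, it makes $(\det V)^{-1}$ an orientation of $\Quot_X(F,n)$. This orientation has the following properties.

(a) If $p$ is an $L$-point supported on $D$, then $o_p$ depends only on $(\widehat X_D,\Omega,F)$ and on the quotient $p$.

(b) For the chart of Example \ref{eg:C3}, the bundle $P_{N_r^n,W}$ is trivial.
\end{prop}

\begin{proof}
For a family $\cE$ over $S$, regard $\mathcal G=\mathcal Hom_{O_S}(\cE,\cE)$ as a sheaf on $X\times X\times S$. It is finite and flat over $S$, and
\[
R\Hom_X(\cE,\cE)=R\Hom_{X\times X}(O_\Delta,\mathcal G).
\]
The perfect complex $O_\Delta$ is acyclic outside a subset of codimension $3$. Hence it has rank zero, and its determinant has a canonical trivialization.

Localize $S$ at a point, and let $\Lambda$ be the semilocal ring of $X\times X$ at the support of the closed fibre of $\mathcal G$. The assignment $P\mapsto\det\Hom_\Lambda(P,\mathcal G)$ is a determinant functor on projective $\Lambda$-modules, so it factors through Deligne's groupoid of virtual objects \cite{Del87}. For a semilocal ring, $K_0$ is given by the rank and $K_1$ by the determinant. This groupoid is therefore the groupoid of graded lines, and the trivialization of $\det O_\Delta$ trivializes $\det R\Hom(\cE,\cE)$. The construction commutes with base change on $S$ and with localization of $\Lambda$, so these trivializations glue.

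The construction also commutes with completion of $\Lambda$. Serre duality for modules of finite length is local duality, so it depends only on $(\widehat X_D,\Omega)$. The sequence \eqref{eq:tangent} is formally local as well. These data determine $o_p$, which proves (a).

For (b), the orientation $K_{N_r^n}$ is also of the form $(\det V)^{-1}$ tensored with an orientation of $M^n_{\CC^3}$. Thus $P_{N_r^n,W}$ is pulled back from $M^n_{\CC^3}$. This stack is the quotient of a cone, the variety of commuting triples, by the connected group $GL_n$. It has no nontrivial double cover.
\end{proof}

\section{Motivic invariants of $\Quot_X(F,n)$}\label{sec:motive}

We first show that the motive of Theorem \ref{thm:BJM} can be computed one point at a time. We will use the following standard principle.

\begin{lem}\label{lem:pointwise}
Let $S$ be of finite type over a field containing $\CC$. A class in $\bMot_S$ is zero if its pullback to the residue field of every point of $S$ is zero.
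\end{lem}

\begin{proof}
The vanishing at a generic point involves finitely many varieties, group actions and double covers. These spread out, so the class vanishes on a nonempty open subset. We conclude by Noetherian induction on the complement.
\end{proof}

\begin{prop}\label{prop:germ}
Let $(Y,s)$ be an oriented d-critical locus and let $p\in Y(L)$. The fibre $(MF_Y)_p\in\bMot_L$ depends only on the $L$-algebra $\widehat O_{Y_L,p}$, on the restrictions of $s$ to its Artinian quotients, and on $o_p$.
\end{prop}

\begin{proof}
Choose a chart $(U,f)$. By the splitting lemma over $L$, the formal germ of $f$ at $p$ is $f_0\boxplus q$. Here $q$ is a nondegenerate quadratic form, and $f_0$ is the restriction of $f$ to a smooth subvariety of dimension $\dim T_pY$ containing $Y_L$ near $p$. The function $f_0$ vanishes to order at least $3$ and represents $s$.

Since $\varphi_{ax^2,0}=\Upsilon(a)$, diagonalizing $q$ and applying Thom--Sebastiani gives
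\[
\varphi_{f,p}=\varphi_{f_0,p}\,\Upsilon(\det q).
\]
By the definition of \eqref{eq:kappa}, the fibre of $P_{U,f}$ has class $o_p\det q$. Therefore
\[
(MF_Y)_p=\varphi_{f_0,p}\,\Upsilon(o_p).
\]

It remains to show that the given data determine $f_0$ up to a formal change of coordinates over $L$. An isomorphism of complete local rings lifts to their minimal presentations. So suppose that $f_0,f_1\in\mathfrak m^3\subset L[[x_1,\dots,x_e]]$ have the same Jacobian ideal $J$ and define the same section on every Artinian quotient of $L[[x]]/J$. Then
\[
f_1-f_0\in\bigcap_k(J+\mathfrak m^k)^2=J^2.
\]
We now use the usual homotopy argument. Put $f_u=f_0+u(f_1-f_0)\in L[u][[x]]$. As $J\subset\mathfrak m^2$, the partial derivatives of $f_1-f_0$ lie in $\mathfrak mJ$, so those of $f_u$ generate $J\,L[u][[x]]$. Hence
\[
\frac{\partial f_u}{\partial u}=\sum_i v_i\frac{\partial f_u}{\partial x_i},\qquad v_i\in\mathfrak m^2L[u][[x]].
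\]
The vector field $-\sum v_i\,\partial/\partial x_i$ vanishes to order two, so its flow is polynomial in $u$ modulo each power of $\mathfrak m$. At $u=1$ this flow is an automorphism of $L[[x]]$ taking $f_1$ to $f_0$.
\end{proof}

We can now compare different 3-folds. The \emph{type} of a cycle $z\in\Sym^n(X)(L)$ is its reduced support, as an abstract $L$-scheme, together with the multiplicities of its points.

\begin{thm}\label{thm:local}
Let $(X,\Omega,F)$ and $(X',\Omega',F')$ be as in Theorem \ref{thm:main}, with $F$ and $F'$ of the same rank. Let $Q$ and $Q'$ be their Quot schemes of length $n$ quotients. Suppose that $z\in\Sym^n(X)(L)$ and $z'\in\Sym^n(X')(L)$ have the same type. Then there is an isomorphism of reduced fibres $\pi^{-1}(z)\simeq\pi^{-1}(z')$ over $L$ which identifies the restrictions of $MF_Q$ and $MF_{Q'}$.
\end{thm}

\begin{proof}
Let $D$ and $D'$ be the two supports. At a point of $D$ with residue field $L_i$, the completed local ring of $X_L$ is $L_i[[x_1,x_2,x_3]]$, and $\Omega=g\,dx_1\wedge dx_2\wedge dx_3$ for a unit $g$. Replacing $x_1$ by $\int_0^{x_1}g\,dx_1$ makes $g=1$. We do the same on $X'$ and trivialize both bundles. This gives an isomorphism
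\[
(\widehat X_D,\Omega,F)\simeq(\widehat X'_{D'},\Omega',F')
\]
over $L$.

It identifies the quotients supported on $D$ with those supported on $D'$, together with all their infinitesimal deformations. So it identifies the two reduced fibres, and also the completed local rings of the Quot schemes at corresponding points over any extension of $L$. By Propositions \ref{prop:s} and \ref{prop:orientation}(a), it matches the sections $s$ on Artinian quotients and the classes $o_p$. By Proposition \ref{prop:germ}, the two motives agree at every point of the fibre. Now apply Lemma \ref{lem:pointwise}.
\end{proof}

The next lemma is a relative form of the product formula in \cite{CRR23}.

\begin{lem}\label{lem:rank}
For the charts $(N^n_r,W)$ we have
\[
\sum_n\pi_!(\varphi_W)\,t^n=\prod_{i=1}^r\mathcal Z_{\CC^3}\big(\LL^{i-(r+1)/2}t\big),
\]
where the product is taken with respect to $\cup$.
\end{lem}

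\begin{proof}
The variety $N^n_r$ has dimension $2n^2+rn$. It is projective over the affine quotient $S_n$ of the space of triples of matrices by $GL_n$, and $W$ is pulled back from $S_n$. The restriction of this projective morphism to the Quot scheme is $\pi$ followed by the embedding of $\Sym^n(\CC^3)$ in $S_n$.

Let $\CC^*$ scale the $r$ vectors with distinct weights. It acts trivially on $S_n$, and its fixed components are the products $\prod_iN_1^{n_i}$ with $\sum n_i=n$. For a suitable ordering of the weights, the attracting and repelling normal bundles have ranks
\[
d^+=\sum_{i<j}(2n_in_j+n_j),\qquad d^-=\sum_{i<j}(2n_in_j+n_i).
\]
The Bia\l ynicki-Birula decomposition gives $[N_r^n]=\sum\LL^{d^+}[\prod_iN_1^{n_i}]$ relative to $S_n$.

Bittner \cite{Bit05} constructs an additive, $\LL$-linear nearby cycle map on motives over $S_n$. It sends the class of a smooth variety proper over $S_n$ to the pushforward of the nearby cycle of $W$ on that variety. Apply this map to the last identity. On a fixed component, $W$ is the sum of the potentials of the factors, so Thom--Sebastiani applies. After normalizing by dimensions, the component indexed by $(n_i)$ contributes the product of the rank one classes multiplied by
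\[
\LL^{(d^+-d^-)/2}=\prod_i\LL^{n_i(i-(r+1)/2)}.
\]
The lemma now follows from Theorem \ref{thm:DR}.
\end{proof}

\begin{thm}\label{thm:relative}
With the canonical d-critical structure and the orientation of Proposition \ref{prop:orientation},
\[
\sum_{n\geq0}\pi_!\big(MF_{\Quot_X(F,n)}\big)\,t^n=\prod_{i=1}^r\mathcal Z_X\big(\LL^{i-(r+1)/2}t\big),
\]
where the coefficient of $t^n$ lies in $\bMot_{\Sym^n(X)}$.
\end{thm}

\begin{proof}
For $X=\CC^3$ and $F=O^r$, this follows from Example \ref{eg:C3}, Proposition \ref{prop:orientation}(b) and Lemma \ref{lem:rank}.

For general $X$, Lemma \ref{lem:pointwise} reduces us to comparing the fibres of the two sides at a point $z\in\Sym^n(X)(L)$. By the primitive element theorem, there is a cycle $z'\in\Sym^n(\CC^3)(L)$ of the same type. The left-hand sides at $z$ and $z'$ agree by Theorem \ref{thm:local}.

The right-hand side is built from the maps $\Delta_m$ by symmetric powers, $\cup$-products, inversion of power series and multiplication by powers of $\LL^{1/2}$. Its coefficient of $t^n$ is therefore a $\mathbb Z[\LL^{\pm1/2}]$-linear combination, with coefficients independent of $X$, of the classes of maps
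\[
\prod_j\Sym^{k_j}(X)\to\Sym^n(X),\qquad (z_j)\mapsto\sum_jm_jz_j .
\]
The reduced fibre of such a map over $z$ is the finite $L$-scheme of decompositions $z=\sum m_jz_j$. It depends only on the type of $z$. So the right-hand sides at $z$ and $z'$ agree as well.
\end{proof}

Pushing forward to a point proves Theorem \ref{thm:main}. In particular, the invariants depend on $X$ only through $[X]$, and on $F$ only through its rank.

\section{3-folds which are not Calabi--Yau}\label{sec:converse}

On a Calabi--Yau 3-fold, the orientation of Proposition \ref{prop:orientation} gives a perverse sheaf on $\Hilb^n(X)$ by \cite{BBDJS15}. In holomorphic coordinates with $\Omega=dx_1\wedge dx_2\wedge dx_3$, Proposition \ref{prop:s} identifies $s$ with the standard structure. This perverse sheaf is thus locally isomorphic to the one on $\Hilb^n(\CC^3)$. We now let $X$ be an arbitrary smooth quasi-projective 3-fold, and find the obstruction to the existence of such a sheaf.

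We recall the local model from \cite{Kat94,DS09}. The singular points of $\Hilb^4(\CC^3)$ are the ideals $\mathfrak m_x^2$. Near such a point there is a chart $\CC^3\times\bigwedge^2\CC^6$ whose potential is the Pfaffian. The transverse singularity is the cone over $\Gr(2,6)$. The Milnor fibre of the Pfaffian is $SL_6/Sp_6$, whose reduced rational cohomology has rank one in degrees $5$, $9$ and $14$ and vanishes otherwise.

Let $\Lambda$ be the link of the cone. It is the circle bundle over $\Gr(2,6)$ whose Euler class is the Pl\"ucker class $h$, and it is simply connected. The Betti numbers of $\Gr(2,6)$ in degrees $6$, $8$, $10$ are $2$, $3$, $2$. By the Gysin sequence and the hard Lefschetz theorem, the groups
\[
H^9(\Lambda,\QQ)=\ker(h:H^8\to H^{10}),\qquad H^8(\Lambda,\QQ)=H^8/hH^6
\]
have dimension one, where $H^k=H^k(\Gr(2,6),\QQ)$. Moreover the natural map
\begin{equation}\label{eq:lefschetz}
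H^9(\Lambda,\QQ)\to H^8\to H^8(\Lambda,\QQ)
\end{equation}
is an isomorphism.

For $n\geq4$, let $S\subset\Hilb^n(X)$ be the locus of disjoint unions of a subscheme with ideal $\mathfrak m_x^2$ and $n-4$ reduced points. It is smooth of dimension $e=3n-9$, and $\Hilb^n(X)$ is smooth in a punctured neighbourhood of $S$. Let $\sigma:S\to X$ record the point $x$. Let $\ell:\Lambda_S\to S$ be the bundle of links, with fibre $\Lambda$.

\begin{lem}\label{lem:link}
The local systems $R^8\ell_*\QQ$ and $R^9\ell_*\QQ$ are constant. The extension class of $\tau_{[8,9]}R\ell_*\QQ$ in
\[
\Ext^2(R^9\ell_*\QQ,R^8\ell_*\QQ)\simeq H^2(S,\QQ)
\]
is a nonzero rational multiple of $\sigma^*c_1(X)$.
\end{lem}

\begin{proof}
The blowup along $S$ is smooth near its exceptional divisor. So $\Lambda_S$ is fibre homotopy equivalent to the normal cone of $S$ with its vertex section removed.

This bundle is associated to the pullback by $\sigma$ of the bundle of formal coordinates on $X$. The group of formal coordinate changes acts on the cone through a finite dimensional quotient, which is an extension of $GL_3$ by a unipotent group. Topologically, $\Lambda_S$ is therefore associated to the frame bundle of $\sigma^*TX$. As $GL_3$ is connected, the local systems are constant. The extension class is a characteristic class of degree two, so it equals $\kappa\,\sigma^*c_1(X)$ for a universal $\kappa\in\QQ$.

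To find $\kappa$, we restrict the universal bundle to the scalar subgroup of $GL_3$. Scalars act on the tangent space
\[
\Hom(\mathfrak m^2,O/\mathfrak m^2)=\Hom(\mathfrak m^2/\mathfrak m^3,\mathfrak m/\mathfrak m^2)
\]
with a single weight, equal to $\pm1$. Thus the scalar circle acts on $\Lambda$ by rotating the fibres of $\Lambda\to\Gr(2,6)$. The number $\kappa$ is nonzero if and only if the differential
\[
d_2:H^9(\Lambda,\QQ)\to H^2(BS^1,\QQ)\otimes H^8(\Lambda,\QQ)
\]
of the Borel construction is nonzero. For a free circle action, $d_2$ is integration over the orbits followed by pullback. Up to sign this is the isomorphism \eqref{eq:lefschetz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $\cP$ be the given perverse sheaf. We work in a neighbourhood of $S$, and write $i$ and $j$ for the inclusions of $S$ and of its complement.

By the local model, the cohomology sheaves of $i^*\cP$ are local systems of rank one in degrees $-e-9$, $-e-5$ and $-e$. The vanishing cycle sheaf is locally self-dual, so $i^!\cP$ has cohomology only in degrees $-e$, $-e+5$ and $-e+9$. In particular,
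\begin{equation}\label{eq:vanishing}
\mathcal H^{-e-1}(i^*\cP)=0,\qquad \mathcal H^{-e+1}(i^!\cP)=0.
\end{equation}

The complex $j^*\cP$ is a rank one local system in degree $-3n$. Since $\Lambda$ is simply connected, there is a rank one local system $\mathcal L$ on $S$ such that
\[
i^*Rj_*j^*\cP\simeq R\ell_*\QQ\otimes\mathcal L\,[3n].
\]
Consider the exact triangle
\[
i^!\cP\to i^*\cP\to R\ell_*\QQ\otimes\mathcal L\,[3n].
\]
We have $3n-e=9$. By the second vanishing in \eqref{eq:vanishing}, the map $\mathcal H^{-e}(i^*\cP)\to R^9\ell_*\QQ\otimes\mathcal L$ is surjective. It is an isomorphism because both sides have rank one.

Now truncate the second arrow of the triangle to degrees $-e-1$ and $-e$. By the first vanishing in \eqref{eq:vanishing}, the source becomes $\mathcal H^{-e}(i^*\cP)[e]$. After shifting and twisting by $\mathcal L^{-1}$, we obtain a morphism
\[
R^9\ell_*\QQ\,[-9]\to\tau_{[8,9]}R\ell_*\QQ
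\]
which is an isomorphism on cohomology in degree $9$. The extension class of Lemma \ref{lem:link} is therefore zero, and so $\sigma^*c_1(X)=0$.

Finally, $S$ is covered by the space of ordered configurations of $n-3$ distinct points, on which $\sigma$ becomes the first projection. This space is the complement in $X^{n-3}$ of a closed subset of complex codimension at least $3$, so it has the same $H^2$ as $X^{n-3}$. Hence $\sigma^*$ is injective on $H^2(X,\QQ)$, and $c_1(X)=0$.
\end{proof}

For example, no such perverse sheaf exists on $\Hilb^n(\mathbb P^3)$ for $n\geq4$, although this scheme is covered by Zariski open subsets isomorphic to $\Hilb^n(\CC^3)$.

\end{document}
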